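\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\D}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\s}{\mathcal S}
\newcommand{\TT}{\mathcal T_\e}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Gr}{\mathsf G}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\RE}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
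\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bloch wave mixing without closure conditions]{Bloch wave mixing in the
nonlinear Schr\"odinger equation without closure conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modulated Bloch waves in the semiclassical cubic Schr\"odinger equation
with a smooth periodic potential on $\R^d$. Giannoulis, Mielke and Sparber
justified the amplitude equations for finite mode systems which avoid band
crossings and are closed under resonances up to an order growing with $d$. We
show that for a generic potential no hypothesis on the modes is needed: any $M$
modes generate at most $2(d+1)M$ modes, and the resulting finite system is
accurate to order $\e$, with correctors of all orders. For every potential the
amplitude equations hold with error $o(1)$, also for infinitely many modes and
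at arbitrary band crossings. If $d\ge2$, no rate is valid for all potentials: for
$V=0$ and six plane waves the convergence can be arbitrarily slow.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper is concerned with the limit $\e\to0$ in the equation
\begin{equation}\label{nls}
\I\e\partial_tu^\e=H^\e u^\e+\e\kappa|u^\e|^2u^\e,\qquad
H^\e=-\frac{\e^2}2\Delta+V\Big(\frac x\e\Big),\qquad x\in\R^d,
\end{equation}
where $\kappa\in\R$ and $V$ is real, smooth and periodic with respect to a
lattice $\Gamma$. It is a standard model for a condensate in an optical lattice,
see \cite{CMS}.

We call the pair $\si=(k,E)$, formed by the quasimomentum and the energy of a
Bloch wave, a \emph{mode}. If the initial datum is a superposition of modulated
Bloch waves, one expects that
\begin{equation}\label{approx}
u^\e(t,x)\approx\sum_{\si=(k,E)}A_\si\Big(t,x,\frac x\e\Big)\E^{-\I Et/\e}.
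\end{equation}
Here $A_\si(t,x,\cdot)$ is a Bloch wave of mode $\si$, and the $A_\si$ solve
transport equations coupled through the resonances $\si_1-\si_2+\si_3=\si$.
Giannoulis, Mielke and Sparber \cite[Theorem 4.5]{GMS} proved \eqref{approx} for
a finite set of modes without band crossings, provided this set is \emph{closed
of order $2N+1$ for some $N>d/2$}. This means that no alternating sum of $2N+1$
of its elements is a new mode. They also allow a weaker, recursively defined
closure condition of the same order. Such hypotheses are delicate in the case of
interest, where the wave vectors are tuned to resonance. Each new mode may then
produce further ones, and the process need not stop.

We ask whether \eqref{approx} holds with error $O(\e)$ for \emph{every} finite
set of initial modes. The answer has three parts. The approximation is always
valid on compact subintervals of the lifespan of the amplitudes.

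\smallskip
(a) \emph{For a generic potential the answer is yes} (Theorems \ref{th:finite}
and \ref{th:main}). Any $M$ modes generate, through resonances of all orders, at
most $2(d+1)M$ modes counted with multiplicity. Hence the amplitude system is
finite, the error is $O(\e)$, and there are correctors of every order. The
exceptional potentials form a meagre set of probability zero, and this set does
not depend on the modes. The same holds, with a larger constant, among the
potentials with a prescribed point symmetry.

(b) \emph{For every potential, \eqref{approx} holds with error $o(1)$} (Theorem
\ref{th:all}). Infinitely many modes and arbitrary band crossings are allowed.
Closure of order $2N+1$ gives the error $O(\e^N)$ for each $N\ge1$ (Theorem
\ref{th:rate}), so order three suffices for $O(\e)$ in all dimensions.

(c) \emph{For $d\ge2$ the answer is no in general} (Theorem \ref{th:slow}). For
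$V=0$ and six initial plane waves, the error can tend to zero more slowly than
any prescribed function of $\e$.

\smallskip
We do not know whether an example as in (c) exists for $d=1$, nor whether the
constant in (a) is optimal. As in \cite{GMS}, only linear phases are considered.

Let us describe the closest earlier work. For $V=0$, Carles, Dumas and Sparber
\cite{CDS} treat countably many plane waves in a Wiener algebra, and obtain the
error $O(\e)$ when the small divisors are under control. Babin and Figotin
\cite{BF} study resonance-invariant finite sets of wave packets. For periodic
potentials, Dohnal and Wahlers \cite{DW} avoid the higher-order closure
condition by using an $L^1$ norm in Bloch variables, as in \cite{BSTU,DH}. They
consider finitely many modes of one common frequency, under non-resonance and
smoothness assumptions on the bands. Single Dirac points are treated in
\cite{AS,Da}. Our proof of (b) combines the $L^1$ norm of these papers with the
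averaging and density arguments of \cite{JMR,Sch}.

The main new results are (a) and (c). Generic properties of Bloch bands have been
studied at critical points and band edges \cite{CdV,KR}, most recently in the
proof of the spectral edge conjecture by Tao and Yang \cite{TY}. Generic linear
independence of squared eigenfunctions, for a single operator, is proved in
\cite{PS}. Here a statement of the latter kind is needed for all quasimomenta at
once, and we obtain it from the second variation of the eigenvalues. The
transversality framework is that of Uhlenbeck \cite{Uh}. The idea of excluding a
degenerate case by testing a finite rank operator on rapidly oscillating
functions is due to Henry \cite{He}. Example (c) is built on the five-mode cascade
of Carles and Faou \cite{CF}.

Section \ref{sec:modes} introduces modes and the amplitude equations. Section
\ref{sec:formal} constructs approximate solutions, and Section \ref{sec:just}
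proves (b). Sections \ref{sec:generic} and \ref{sec:slow} contain the proofs of
(a) and (c).

\section{Modes and amplitude equations}\label{sec:modes}

\subsection{Bloch waves}

Let $\Y=\R^d/\Gamma$. Let $\Gamma^*$ be the dual lattice, $Y^*$ its centred
fundamental cell, and $\B=\R^d/\Gamma^*$. We write $D=-\I\nabla$ and
$\la p\ra=(1+|p|^2)^{1/2}$. Inner products are antilinear in the first argument.
\emph{A number $s>d/2$ is fixed throughout.}

For $k\in\B$ and $r\ge0$, let $\HH^r_k$ be the space of functions
\[
\psi(y)=\sum_{p\in k+\Gamma^*}\psi_p\E^{\I p\cdot y}\quad\text{with}\quad
\|\psi\|_r^2=\sum_p\la p\ra^{2r}|\psi_p|^2<\infty .
\]
If $p$ and $q$ run through two cosets of $\Gamma^*$, then
$\sum_{p+q=h}\la p\ra^{-2s}\la q\ra^{-2s}\le C\la h\ra^{-2s}$, uniformly in the
cosets. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{conv}
\sum_h\la h\ra^{2s}\Big|\sum_{p+q=h}c_{p,q}\Big|^2
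\le C\sum_{p,q}\la p\ra^{2s}\la q\ra^{2s}|c_{p,q}|^2 .
\end{equation}
In particular, multiplication $\HH^s_k\times\HH^s_{k'}\to\HH^s_{k+k'}$ is bounded
uniformly in $k,k'$.

The operator $H=\frac12D_y^2+V(y)$ is self-adjoint in $\HH^0_k$, with compact
resolvent. By elliptic regularity and interpolation,
\begin{equation}\label{equiv}
C_r^{-1}\|\psi\|_r\le\big\|(H+1+\|V\|_{L^\infty})^{r/2}\psi\big\|_0\le C_r\|\psi\|_r
\end{equation}
uniformly in $k$. Hence the unitary operators on $\HH^0_k$ which commute with $H$
are uniformly bounded on $\HH^s_k$.

For $\si=(k,E)\in\B\times\R$, let $P_\si$ be the orthogonal projection of
$\HH^0_k$ onto $\ker(H-E)$, and let $m(\si)$ be its rank. The reduced resolvent
$R_\si=(H-E)^{-1}(1-P_\si)$ is bounded from $\HH^s_k$ to $\HH^{s+1}_k$. The set
of \emph{modes} is
\[
\G=\{\si\in\B\times\R:\ m(\si)\ge1\},
\]
and the nonzero elements of $\ran P_\si$ are the \emph{Bloch waves} of mode $\si$.
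Thus $\G$ is the union of the graphs of the band functions $E_\ell(k)$, and
$m(\si)\ge2$ at a band crossing.

\subsection{Closed mode systems}

\begin{definition}
For $\s\subset\G$ and odd $\Lambda$ put
\[
\s^{(\Lambda)}=\{\si_1-\si_2+\dots+\si_\Lambda:\ \si_j\in\s\},\qquad
\s_\infty=\G\cap\bigcup_\Lambda\s^{(\Lambda)} .
\]
We call $\s$ \emph{closed of order $\Lambda$} if $\s^{(\Lambda)}\cap\G=\s$.
\end{definition}

This is the definition of \cite{GMS}, without the requirement that group
velocities exist. The sets $\s^{(\Lambda)}$ increase with $\Lambda$. Their union
consists of the integer combinations of elements of $\s$ whose coefficients add
up to one. Hence $\s_\infty$ is closed of every order, but it may be infinite.

\subsection{The amplitude equations}

A \emph{profile} is a sum $A(x,y)=\sum_{k\in\B}A_k(x,y)$ with
\[
\|A\|_\PP=\sum_{k\in\B}\|A_k\|_{H^s(\R^d;\HH^s_k)}<\infty .
\]
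By \eqref{conv} and the usual convolution estimate for $H^s(\R^d)$, the space
$\PP$ of profiles is a Banach algebra, stable under conjugation. We put
$A_\si=P_\si A_k$ for $\si=(k,E)$, and say that $A$ is \emph{carried by $\s$} if
$A_\si=0$ for $\si\notin\s$. Finite sums of products $a(x)\psi(y)$, with
$a\in H^\infty(\R^d)$ and $\psi$ a Bloch wave, are called \emph{elementary}. They
are dense in $\PP$.

The amplitude equations are
\begin{equation}\label{amp}
\I\partial_tA_\si=P_\si(D_x\cdot D_y)A_\si
+\kappa\sum_{\si_1-\si_2+\si_3=\si}P_\si\big(A_{\si_1}\ol{A_{\si_2}}A_{\si_3}\big),
\qquad\si\in\G .
\end{equation}
If $m(\si)=1$, then $P_\si D_yP_\si$ is the group velocity, and we recover the
system of \cite{GMS}. At a crossing the linear part is a symmetric hyperbolic
system of size $m(\si)$.

Let us give \eqref{amp} a meaning in $\PP$. The linear part generates a group
$\Theta(t)$ of Fourier multipliers in $x$, whose symbol acts on $\ran P_\si$ as
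$\exp(-\I tP_\si(\xi\cdot D_y)P_\si)$. This symbol is unitary and commutes with
$H$. So $\Theta(t)$, like $\E^{-\I\tau H}$, is a bounded strongly continuous group
on $\PP$. The nonlinearity is
\[
\mathcal N(A)=\lim_{L\to\infty}\frac1L\int_0^L\E^{\I\tau H}
\big(|\E^{-\I\tau H}A|^2\E^{-\I\tau H}A\big)\D\tau .
\]
The averages come from real trilinear maps on $\PP$ which are bounded uniformly in
$L$. For profiles with finitely many modes they converge, by the mean ergodic
theorem, to the profile whose components are the sums in \eqref{amp}. By density
the limit exists for all $A\in\PP$ and comes from a bounded trilinear map. A
solution of \eqref{amp} is a continuous $\PP$-valued function with
\begin{equation}\label{mild}
A(t)=\Theta(t)A^0-\I\kappa\int_0^t\Theta(t-t')\mathcal N(A(t'))\D t' .
\end{equation}

\begin{lemma}\label{lem:exist}
For $A^0\in\PP$ there is a unique maximal solution $A\in C([0,T^*);\PP)$, and
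$T^*\ge c\|A^0\|_\PP^{-2}$. If $A^0$ is carried by a set $\s$ which is closed of
order three, then so is $A(t)$. If moreover $\s$ is finite and the $A^0_\si$ are of
class $H^{s'}$ in $x$, with $s'\ge s$, then the $A_\si$ are continuous on
$[0,T^*)$ with values in $H^{s'}$.
\end{lemma}

\begin{proof}
Apply the contraction principle to \eqref{mild}. The profiles carried by $\s$ form
a closed subspace which is invariant under $\Theta(t)$ and $\mathcal N$. The last
assertion follows from Gronwall's lemma and the estimate
$\|ab\|_{H^{s'}}\le C(\|a\|_{L^\infty}\|b\|_{H^{s'}}+\|a\|_{H^{s'}}\|b\|_{L^\infty})$.
\end{proof}

\section{Construction of the approximate solution}\label{sec:formal}

We follow the two-scale expansion of \cite[Section 3]{GMS}, keeping whole
eigenspaces. Put $(\TT B)(x)=B(x,x/\e)$ and
$\mathcal L=\I\partial_t-D_x\cdot D_y$. For $B=B(t,x,y)$ the chain rule gives
\begin{equation}\label{chain}
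\Big(\I\partial_t-\frac{H^\e}\e\Big)\big(\E^{-\I Et/\e}\TT B\big)
=\E^{-\I Et/\e}\,\TT\Big(\frac{E-H}\e B+\mathcal LB-\frac\e2D_x^2B\Big).
\end{equation}
Let $N\ge1$ and let $\s$ be a finite set of modes. For $0\le j\le N$ put
\begin{equation}\label{ansatz}
v^\e_j(t)=\sum_{n=0}^j\e^n\sum_{\si=(k,E)\in\s^{(2n+1)}}\E^{-\I Et/\e}\,\TT A_{n,\si}(t),
\end{equation}
where $A_{n,\si}(t,x,\cdot)$ has quasimomentum $k$. We set $A_{n,\si}=0$ for all
pairs $(n,\si)$ which do not occur in $v^\e_N$. By \eqref{chain}, the residual
$r^\e=(\I\partial_t-\e^{-1}H^\e)v^\e_N-\kappa|v^\e_N|^2v^\e_N$ is the finite sum
\begin{equation}\label{res}
r^\e=\sum_{n=0}^{3N+1}\e^{n-1}\sum_{\si\in\s^{(2n+1)}}
\E^{-\I Et/\e}\,\TT\big((E-H)A_{n,\si}+F_{n,\si}\big),
\end{equation}
where
\[
F_{n,\si}=\mathcal LA_{n-1,\si}-\tfrac12D_x^2A_{n-2,\si}
-\kappa\sum_{\substack{n_1+n_2+n_3=n-1\\ \si_1-\si_2+\si_3=\si}}
A_{n_1,\si_1}\ol{A_{n_2,\si_2}}A_{n_3,\si_3}.
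\]

\begin{lemma}\label{lem:formal}
Let $\s$ be finite and closed of order $2N+1$. Let $A^0$ be carried by $\s$, with
components of class $H^{s+2N+1}$ in $x$, and let $T<T^*$. Then there are
coefficients $A_{n,\si}$, with $A_{0,\si}=A_\si$, such that the terms with $n\le N$
in \eqref{res} vanish. All $A_{n,\si}$ and $F_{n,\si}$ belong to $C([0,T];\PP)$.
\end{lemma}

\begin{proof}
Write $\mathcal C^j$ for $\bigcap_{l=0}^jC^l([0,T];H^{s+j-l}_x)$. The $A_{n,\si}$
will take values in $\HH^{s+1}_k$ and the $F_{n,\si}$ in $\HH^s_k$. The classes
$\mathcal C^j$ are stable under products.

By Lemma \ref{lem:exist} and \eqref{amp} we have $A_\si\in\mathcal C^{2N+1}$ and
$P_\si F_{1,\si}=0$. Let $1\le n\le N$. Suppose that
$A_{l,\si}\in\mathcal C^{2N+1-2l}$ has been found for all $l<n$, and that
$P_\si F_{n,\si}=0$ for all $\si$. Then $F_{n,\si}\in\mathcal C^{2N+2-2n}$, and the
$n$th term of \eqref{res} vanishes if
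\[
A_{n,\si}=a_{n,\si}+R_\si F_{n,\si},\qquad a_{n,\si}=P_\si a_{n,\si}.
\]
For $n=N$ we take $a_{N,\si}=0$, so that $A_{N,\si}\in\mathcal C^2$.

For $n<N$ we must arrange that $P_\si F_{n+1,\si}=0$. If
$\si\in\s^{(2n+3)}\setminus\s$, this holds because $P_\si=0$ by closure. For
$\si\in\s$ it is a system for $(a_{n,\si})_{\si\in\s}$, namely the linearization
of \eqref{amp} at $A$ with a known source in $\mathcal C^{2N+1-2n}$. Duhamel's
formula gives a solution in $\mathcal C^{2N+1-2n}$ with zero initial data. This
completes the induction. Finally $A_{N,\si}\in\mathcal C^2$ and
$A_{N-1,\si}\in\mathcal C^3$ imply that $F_{n,\si}\in\mathcal C^0$ for $n>N$.
\end{proof}

\section{Justification for arbitrary potentials}\label{sec:just}

\subsection{Estimates in Bloch variables}

Let $0<\e\le1$. For $u(x)=\int\E^{\I x\cdot\eta}\widehat u(\eta)\D\eta$ define the
Bloch transform
\[
\widetilde u(\xi)=\sum_{g\in\Gamma^*}\widehat u(\xi+g/\e)\,
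\E^{\I(\e\xi+g)\cdot y}\in\HH^s_{\e\xi},
\]
which is periodic in $\xi$ with respect to $\Gamma^*/\e$. For $p=1,2$ let
\[
\|u\|_{X^p_\e}=\Big(\int_{Y^*/\e}\|\widetilde u(\xi)\|_s^p\D\xi\Big)^{1/p}.
\]
Then $\|u\|_{X^2_\e}=\|\la\e\eta\ra^s\widehat u\|_{L^2}$ is the norm of the space
$H^s_\e$ used in \cite{GMS}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{embed}
\|u\|_{L^\infty}\le C\|u\|_{X^1_\e},\qquad
\|u\|_{X^1_\e}\le C\e^{-d/2}\|u\|_{X^2_\e}.
\end{equation}
The Bloch transform turns products into convolutions over one period in $\xi$, and
it turns $H^\e$ into $H$. Put $U^\e(t)=\E^{-\I tH^\e/\e}$. Young's inequality,
\eqref{conv} and \eqref{equiv} give
\begin{equation}\label{alg}
\|uv\|_{X^p_\e}\le C\|u\|_{X^1_\e}\|v\|_{X^p_\e},\qquad
\|U^\e(t)u\|_{X^p_\e}\le C\|u\|_{X^p_\e},
\end{equation}
uniformly in $\e$ and $t$. Both norms are invariant under conjugation.

\begin{lemma}\label{lem:transfer}
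We have $\|\TT A\|_{X^p_\e}\le C\|A\|_\PP$ for $p=1,2$, uniformly in $\e$.
\end{lemma}

\begin{proof}
It suffices to take $A=\sum_{p\in k+\Gamma^*}A_p(x)\E^{\I p\cdot y}$. Let
$u=\TT A$. The coefficient of $\widetilde u(k/\e+\xi)$ at the frequency $h$ is
$\sum_{p+q=h}\widehat A_p(q/\e)$, where $q\in\e\xi+\Gamma^*$. By \eqref{conv},
\[
\|\widetilde u(k/\e+\xi)\|_s^2\le
C\sum_{g\in\Gamma^*}\la\e\xi+g\ra^{2s}\|\widehat A(\xi+g/\e)\|_s^2 .
\]
For $\xi\in Y^*/\e$ we have $\la\xi\ra\la\e\xi+g\ra\le C\la\xi+g/\e\ra$. Indeed,
$|\e\xi|\le C$ settles the case $g=0$, and for $g\ne0$ we use
$\la\xi\ra\le C/\e$ and $|\e\xi+g|\ge c$. Hence
\[
\int_{Y^*/\e}\la\xi\ra^{2s}\|\widetilde u(k/\e+\xi)\|_s^2\D\xi\le C\|A\|_\PP^2 .
\]
Since $\la\xi\ra^{-s}\in L^2(\R^d)$, this bounds both norms.
\end{proof}

\subsection{Stability and the rate of convergence}

The \emph{defect} of a function $v\in C([0,T];H^s)$ is
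\[
\delta_v(t)=v(t)-U^\e(t)v(0)+\I\kappa\int_0^tU^\e(t-t')|v|^2v(t')\D t' .
\]

\begin{lemma}\label{lem:stab}
Given $K,T>0$, there are $\delta_0,C>0$, independent of $\e$, with the following
property. Let $v\in C([0,T];H^s)$ satisfy $\sup_t\|v(t)\|_{X^1_\e}\le K$, let
$u^\e(0)\in H^s$, and put
\[
\eta_p=\|u^\e(0)-v(0)\|_{X^p_\e}+\sup_{t\le T}\|\delta_v(t)\|_{X^p_\e}.
\]
If $\eta_1\le\delta_0$, then the $H^s$ solution of \eqref{nls} exists on $[0,T]$,
and $\sup_t\|u^\e-v\|_{X^p_\e}\le C\eta_p$ for $p=1,2$.
\end{lemma}

\begin{proof}
For fixed $\e$, \eqref{nls} is locally well posed in the algebra $H^s$. Let
$w=u^\e-v$. As long as $\|w\|_{X^1_\e}\le1$, Duhamel's formula and \eqref{alg}
give
\[
\|w(t)\|_{X^p_\e}\le C\eta_p+C(K+1)^2\int_0^t\|w(t')\|_{X^p_\e}\D t' .
\]
Gronwall's lemma yields $\|w(t)\|_{X^p_\e}\le C'\eta_p$. If $C'\delta_0\le1/2$, the
case $p=1$ shows by continuity that $\|w\|_{X^1_\e}$ never reaches $1$. The case
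$p=2$ then excludes blow-up in $H^s$.
\end{proof}

\begin{theorem}\label{th:rate}
Let $d\ge1$ and $N\ge1$. Let $\s$ be a finite set of modes, of any multiplicities,
which is closed of order $2N+1$. Let $A^0$ be carried by $\s$, with components of
class $H^{s+2N+1}$ in $x$, and let $T<T^*$. Then there are $\e_0,\delta,C>0$ such
that the following holds for $\e\le\e_0$. If
$w^\e=u^\e(0)-v^\e_{N-1}(0)\in H^s$ satisfies $\|w^\e\|_{X^1_\e}\le\delta$, then
$u^\e$ exists on $[0,T]$ and
\[
\sup_{t\le T}\|u^\e(t)-v^\e_{N-1}(t)\|_{X^p_\e}\le C\big(\|w^\e\|_{X^p_\e}+\e^N\big),
\qquad p=1,2 .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:formal} and \ref{lem:transfer}, in both norms $v^\e_N$ is
bounded, while $r^\e$ and $v^\e_N-v^\e_{N-1}$ are $O(\e^N)$. The defect of $v^\e_N$
is $-\I\int_0^tU^\e(t-t')r^\e(t')\D t'=O(\e^N)$. Apply Lemma \ref{lem:stab} to
$v^\e_N$.
\end{proof}

\begin{remark}
By \eqref{embed}, the assumption $\|w^\e\|_{H^s_\e}\le c\e^\beta$, $\beta>d/2$, of
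\cite{GMS} implies our smallness condition. The exponent $N$ cannot be improved,
and a loss of two derivatives per order is unavoidable. Both facts are visible for
$V=0$, $\kappa=0$ and $u^\e(0)=a$, where the $n$th term of the expansion is
$(\I\e t\Delta/2)^na/n!$. Up to the end of this section, the smoothness of $V$ is
used only through \eqref{equiv} for $r\le s+1$. It is therefore enough that
$V\in W^{l,\infty}$ for an integer $l\ge\max\{0,s-1\}$.
\end{remark}

\subsection{Arbitrary profiles}

Put $J^\e(t)=\TT\E^{-\I tH/\e}$. The right-hand side of \eqref{approx} is then
$J^\e(t)A(t)$.

\begin{theorem}\label{th:all}
Let $A^0\in\PP$ be arbitrary and let $T<T^*$. Suppose that $u^\e(0)-\TT A^0\to0$ in
$X^1_\e$ and in $X^2_\e$. Then $u^\e$ exists on $[0,T]$ for small $\e$, and
\[
\sup_{t\le T}\Big(\|u^\e(t)-J^\e(t)A(t)\|_{H^s_\e}
+\|u^\e(t)-J^\e(t)A(t)\|_{L^\infty}\Big)\longrightarrow0 .
\]
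\end{theorem}

For example, the theorem applies to $u^\e(0)=f(x)\E^{\I k\cdot x/\e}$ with any
$f\in H^s$ and any $k$. In general this datum occupies infinitely many bands.

\begin{proof}
All estimates below hold in both $X^1_\e$ and $X^2_\e$, uniformly for
$0\le t'\le t\le T$. The operators $J^\e(t)$ are uniformly bounded on $\PP$, by
Lemma \ref{lem:transfer}. By Lemma \ref{lem:stab} it suffices to show that the
defect of $v=J^\e A$ tends to zero.

\emph{Step 1.} Let $\si=(k,E)\in\B\times\R$, and let
$F\in C^1([0,T];H^{s+2}(\R^d;\HH^s_k))$ satisfy $P_\si F=0$. Then
\begin{equation}\label{nonres}
\int_{t'}^tU^\e(t-\tau)\E^{-\I E\tau/\e}\,\TT F(\tau)\D\tau=O(\e),
\end{equation}
with a constant depending on $\si$ and the norm of $F$. Indeed, let
$z=-\e\,\E^{-\I Et/\e}\TT R_\si F$. Then $z=O(\e)$, and \eqref{chain} gives
$(\I\partial_t-\e^{-1}H^\e)z=\E^{-\I Et/\e}\TT F+O(\e)$. Duhamel's formula proves
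\eqref{nonres}.

\emph{Step 2.} Uniformly for $B$ in compact subsets of $\PP$,
\begin{equation}\label{lin}
U^\e(t-t')J^\e(t')B-J^\e(t)\Theta(t-t')B\to0 .
\end{equation}
By uniform boundedness and density we may assume that $B$ is elementary and
carried by one mode $\si$. Then $B(t)=\Theta(t-t')B$ satisfies $(E-H)B(t)=0$ and
$P_\si\mathcal LB(t)=0$. So \eqref{lin} follows from \eqref{chain}, Duhamel's
formula, and Step 1 with $F=\mathcal LB(t)$.

\emph{Step 3.} For every $B\in C([0,T];\PP)$,
\begin{equation}\label{nonlin}
\int_0^tU^\e(t-\tau)\big(|J^\e B|^2J^\e B-J^\e\mathcal N(B)\big)(\tau)\D\tau\to0 .
\end{equation}
The left-hand side is Lipschitz in $B$ on bounded sets, uniformly in $\e$. We may
therefore assume that $B$ is a polynomial in $t$ with elementary coefficients. The
bracket is then the finite sum
\[
\sum_{\si=(k,E)}\E^{-\I E\tau/\e}\,\TT(1-P_\si)
\sum_{\si_1-\si_2+\si_3=\si}B_{\si_1}\ol{B_{\si_2}}B_{\si_3},
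\]
and Step 1 applies.

Now apply $J^\e(t)$ to \eqref{mild}. Use \eqref{lin} for $A^0$ and for the compact
set $\{\mathcal N(A(t')):t'\le T\}$, and then use \eqref{nonlin} for $B=A$. This
gives $\delta_v\to0$.
\end{proof}

\section{Resonances for generic potentials}\label{sec:generic}

We now let $V$ vary. Fix a group $\Gr$ of orthogonal maps which preserve $\Gamma$.
It is finite, and the main case is that of the trivial group. Let $\V$ be the
Fr\'echet space of real, smooth, $\Gr$-invariant functions on $\Y$. For
$V\in\V$ the set $\G$ is invariant under $(k,E)\mapsto(\pm\rho k,E)$,
$\rho\in\Gr$. We call points related in this way \emph{equivalent}.

\subsection{Thin sets}

Average the functions $\cos(g\cdot y)$ and $\sin(g\cdot y)$, $g\in\Gamma^*$, over
$\Gr$, and discard zeros and repetitions up to sign. This gives an orthogonal
system $W_1,W_2,\dots$ with dense span in $\V$.

\begin{definition}
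A subset of $\V$ is \emph{thin} if it is covered by countably many closed sets $Z$,
each with the following property. There is a subspace $\mathcal W$, spanned by
finitely many of the $W_a$, such that $Z\cap(V+\mathcal W)$ is a Lebesgue null set
in $V+\mathcal W$ for every $V\in\V$.
\end{definition}

Countable unions of thin sets are thin, and thin sets are meagre. By Fubini's
theorem they also have probability zero for any random series $\sum_az_aW_a$ which
converges almost surely in $\V$ and has independent, absolutely continuous
coefficients.

Below, differentiability in $V$ refers to the supremum norm.

\begin{lemma}\label{lem:proj}
Let $O\subset\V\times\R^n$ be open, and let $f:O\to\R^q$ be of class $C^1$, with
$q>n$. The set of those $V$ for which there is a $\theta$ such that
$f(V,\theta)=0$ and $\partial_Vf(V,\theta)$ is onto is thin.
\end{lemma}

\begin{proof}
At such a point, $\partial_Vf$ is invertible on the span $\mathcal W$ of $q$
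suitable $W_a$. This persists on a neighbourhood $O'\times K\subset O$ with $O'$
closed and $K$ compact. The projection of $\{f=0\}\cap(O'\times K)$ to $\V$ is
closed. By the implicit function theorem, its intersection with $V+\mathcal W$ is
covered by countably many $C^1$ images of open subsets of $\R^n$. This is a null
set, because $n<q$. By Lindel\"of's theorem, countably many neighbourhoods
suffice.
\end{proof}

\subsection{The second variation}

The first variation of an eigenvalue with respect to $V$ is the density $|\psi|^2$
of its Bloch wave. Such densities can be linearly dependent, as they are for
$V=0$. The next lemma shows that the second variations are independent in a strong
sense, for every potential.

Let $V\in\V$ and consider finitely many Bloch waves
$\psi_j=\E^{\I k_j\cdot y}\chi_j$ with energies $E_j$. On $L^2(\Y)$ put
$h_j=\frac12(D+k_j)^2+V-E_j$. Let $\Pi_j$ be an orthogonal projection onto a
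finite-dimensional space of smooth functions, such that $R_j=(h_j+\Pi_j)^{-1}$
exists.

\begin{lemma}\label{lem:rank}
Let $c_j\in\R$, and suppose that the bilinear form
\[
Q(W,W')=\sum_jc_j\RE\la W\chi_j,R_j(W'\chi_j)\ra
\]
has finite rank on $\V$. Then, for all $y,y'\in\R^d$,
\begin{equation}\label{Phi}
\Phi(y,y'):=\sum_j\sum_{\rho\in\Gr}c_j\RE\big(\ol{\psi_j(\rho y)}\,\psi_j(\rho y')\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Replace the data $(\psi_j,k_j,\Pi_j)$ by all their images under $\Gr$ and complex
conjugation. For the enlarged family we have, up to positive constant factors,
\[
Q(W,W')=\la W,\mathcal KW'\ra,\quad \mathcal K=\sum_jc_j\ol{\chi_j}R_j\chi_j,\qquad
\Phi(y,y')=\sum_jc_j\ol{\psi_j(y)}\psi_j(y').
\]
The operator $\mathcal K$ is bounded and self-adjoint on $L^2(\Y)$. It commutes with
$\Gr$ and with conjugation, and it preserves smoothness. Let $\Av$ denote averaging
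over $\Gr$. By assumption $\mathcal K\V$ is finite-dimensional. Hence
$\Av\mathcal K=\mathcal K\Av$ is a self-adjoint operator of finite rank whose range
consists of smooth functions.

Let $\xi\in\Gamma^*\setminus\{0\}$ be fixed by no nontrivial element of $\Gr$, and
put $e_\lambda=\E^{\I\lambda\xi\cdot y}$ for $\lambda\in\N$. By the preceding
paragraph,
\begin{equation}\label{rapid}
\|\Av\mathcal Ke_\lambda\|_{L^2}=O(\lambda^{-n})\quad\text{for every }n .
\end{equation}

We next expand $\mathcal Ke_\lambda$. Define differential operators with smooth
periodic coefficients by $L_{-1}=0$, $L_0=2|\xi|^{-2}$ and
\[
\tfrac12|\xi|^2L_\mu+(\xi\cdot D)L_{\mu-1}+[H,L_{\mu-2}]=0,\qquad\mu\ge1 .
\]
They do not depend on $j$. A commutator with $H$ raises the order by at most one,
so by induction
\begin{equation}\label{principal}
L_\mu=\frac2{|\xi|^2}\Big(-\frac{2\,\xi\cdot D}{|\xi|^2}\Big)^\mu
+\text{terms of order less than }\mu .
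\end{equation}
We have
\[
(H-E_j)(e_\lambda\phi)=e_\lambda\big(\tfrac12\lambda^2|\xi|^2+\lambda\,\xi\cdot D+H-E_j\big)\phi,
\qquad(H-E_j)L_\mu\psi_j=[H,L_\mu]\psi_j .
\]
Therefore the periodic function
$\phi_\lambda=e_\lambda\E^{-\I k_j\cdot y}\sum_{\mu=0}^n\lambda^{-\mu-2}L_\mu\psi_j$
satisfies $h_j\phi_\lambda=e_\lambda\chi_j+O(\lambda^{-n-1})$ in $L^2(\Y)$.
Moreover $\Pi_j\phi_\lambda$ decays faster than any power of $\lambda$. Applying
$R_j$ and summing over $j$, we obtain for every $n$
\[
\mathcal Ke_\lambda=e_\lambda\sum_{\mu=0}^n\lambda^{-\mu-2}b_\mu+O(\lambda^{-n-1}),
\qquad b_\mu=\sum_jc_j\ol{\psi_j}\,L_\mu\psi_j .
\]
By the choice of $\xi$ and the Riemann--Lebesgue lemma,
$\|\Av(e_\lambda b)\|_{L^2}^2\to|\Gr|^{-1}\|b\|_{L^2}^2$ for smooth $b$. A first
nonzero $b_\mu$ would thus contradict \eqref{rapid}. So $b_\mu=0$ for all $\mu$.

Now $b_\mu(y)$ is the value at $y'=y$ of $L_\mu$ applied to $\Phi(y,\cdot)$. Suppose
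that all $y'$-derivatives of $\Phi$ of order less than $\mu$ vanish on the diagonal.
Then \eqref{principal} shows that $(\xi\cdot D_{y'})^\mu\Phi$ vanishes on the
diagonal for all admissible $\xi$. These $\xi$ are the points of $\Gamma^*$ outside
finitely many proper subspaces, so a polynomial vanishing at all of them is zero.
By induction on $\mu$, the function $\Phi(y,\cdot)$ vanishes to infinite order at
$y$.

Fix $y$ and one of the energies $E$. Let $\Phi_E$ be the part of $\Phi(y,\cdot)$
with $E_j=E$. It is a constant multiple of $\prod_{E'}(H-E')\Phi(y,\cdot)$, where
$E'$ runs through the other energies. Hence $\Phi_E$ vanishes to infinite order at
$y$, and it solves $(H-E)\Phi_E=0$ in $\R^d$. By the strong unique continuation
theorem \cite{Ar}, a solution of this equation with a zero of infinite order
vanishes identically. Summing over $E$ gives \eqref{Phi}.
\end{proof}

\subsection{Counting resonances}

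For $\si=(k,E)$ with $m=m(\si)\ge1$, let $\mathcal M(\si)$ be the real vector space
of $m\times m$ matrices which are
\begin{itemize}
\item Hermitian, if $\Gr$ is trivial and $2k\ne0$ in $\B$;
\item real symmetric, if $\Gr$ is trivial and $2k=0$ in $\B$;
\item real multiples of the identity, if $\Gr$ is nontrivial.
\end{itemize}
Put $\nu_V(\si)=\dim\mathcal M(\si)$, and $\nu_V(\si)=0$ if $\si\notin\G$.

\begin{proposition}\label{prop:count}
Let $\si_1,\dots,\si_J:\R^n\to\B\times\R$ be smooth maps. For every $V$ outside a
thin set, the inequality
\[
\sum_{i=1}^J\nu_V(\si_i(\theta))\le n
\]
holds at every $\theta\in\R^n$ at which the $\si_i(\theta)$ are pairwise
inequivalent.
\end{proposition}

\begin{proof}
Write $\si_i=(k_i,E_i)$. There are finitely many subfamilies, so we need only
consider points at which all $\si_i(\theta)$ are modes. Prescribe their
multiplicities $m_i\ge1$, and prescribe for which $i$ we have $2k_i=0$. There are
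countably many such choices, and each determines spaces $\mathcal M_i$. Let
$\mathcal M=\prod_i\mathcal M_i$ and assume that $\nu=\dim\mathcal M>n$. Let
$\Sigma$ be the set of pairs $(V,\theta)$ which have the prescribed data and for
which the $\si_i(\theta)$ are pairwise inequivalent. We must show that the
projection of $\Sigma$ to $\V$ is thin. By Lindel\"of's theorem it suffices to work
near a point $(V_0,\theta_0)\in\Sigma$.

\emph{Step 1: equations for $\Sigma$.} Lift $k_i(\theta)$ to $\R^d$ and put
$h_i=\frac12(D+k_i(\theta))^2+V-E_i(\theta)$. Let $\Pi_i$ be the orthogonal
projection onto the kernel of $h_i$ at $(V_0,\theta_0)$, and let
$e_{i,1},\dots,e_{i,m_i}$ be an orthonormal basis of this kernel. If $2k_i=0$, we
choose the basis so that $\E^{\I k_i(\theta_0)\cdot y}e_{i,a}$ is real. Near
$(V_0,\theta_0)$ the operator $R_i=(h_i+\Pi_i)^{-1}$ exists and depends smoothly on
$(V,\theta)$. Define Hermitian matrices $F_i$ and a smooth map $f$ with values in
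$\mathcal M^*$ by
\[
F_i=\big(\la e_{i,a},R_ie_{i,b}\ra-\delta_{ab}\big)_{a,b},\qquad
f(V,\theta)\cdot C=\sum_i\tr(C_iF_i)\quad(C\in\mathcal M).
\]

Consider a nearby point of $\Sigma$. If $h_i\chi=0$, then $\chi=R_i\Pi_i\chi$. So
$\ker h_i\subset R_i\ran\Pi_i$, and the two spaces are equal because both have
dimension $m_i$. Thus the functions $\chi_{i,a}=R_ie_{i,a}$ form a basis of
$\ker h_i$. It follows that $\Pi_i\chi_{i,a}=e_{i,a}$, so $F_i=0$ and $f=0$. If
$2k_i=0$, then $k_i(\theta)=k_i(\theta_0)$, and the map
$\chi\mapsto\E^{-2\I k_i\cdot y}\ol\chi$ commutes with $h_i$ and $\Pi_i$. In this
case the Bloch waves $\psi_{i,a}=\E^{\I k_i\cdot y}\chi_{i,a}$ are real.

Since $\nu>n$, Lemma \ref{lem:proj} shows that the points of $\Sigma$ at which
$\partial_Vf$ is onto have thin projection.

\emph{Step 2: the remaining points.} At any other point of $\Sigma$ there is
$C\in\mathcal M\setminus\{0\}$ with $\partial_V(f\cdot C)=0$. Diagonalize each $C_i$
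by a unitary change of the basis $e_{i,a}$, which we take real if $C_i$ is real.
Call the eigenvalues $c_{i,a}$. Since $\partial_VR_i[W]=-R_iWR_i$,
\[
\partial_V^2(f\cdot C)[W,W']=2\sum_{i,a}c_{i,a}\RE\la W\chi_{i,a},R_i(W'\chi_{i,a})\ra .
\]
We claim that this form has infinite rank on $\V$. Otherwise \eqref{Phi} holds for
the family $\psi_{i,a}$. As functions of $y'$, the terms with index $i$ in
\eqref{Phi} are combinations of Bloch waves whose modes are equivalent to $\si_i$.
Bloch waves of distinct modes are linearly independent, so the sum of these terms
vanishes for each $i$ separately. There are three cases.
\begin{itemize}
\item If $\Gr$ is trivial and $2k_i\ne0$, the functions $\psi_{i,a}$ and
$\ol{\psi_{i,a}}$ are together linearly independent. Hence all $c_{i,a}$ vanish.
\item If $\Gr$ is trivial and $2k_i=0$, the $\psi_{i,a}$ are real and linearly
independent. Again all $c_{i,a}$ vanish.
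\item If $\Gr$ is nontrivial, $c_{i,a}$ does not depend on $a$. Taking $y'=y$ shows
that it vanishes.
\end{itemize}
Thus $C=0$, a contradiction. This proves the claim.

Let $q=n+\nu+1$. By the claim there are indices $a_1,\dots,a_q$ such that the
functionals $\partial_V^2(f\cdot C)[W_{a_l},\cdot\,]$ are linearly independent. So
at the point under consideration the map
\[
(V,\theta,C)\mapsto\big(\partial_V(f\cdot C)[W_{a_l}]\big)_{l=1}^q\in\R^q
\]
vanishes, and its $V$-derivative is onto. The parameter $(\theta,C)$ has dimension
$n+\nu<q$, and there are countably many choices of $a_1,\dots,a_q$. Lemma
\ref{lem:proj} shows that these points, too, have thin projection.
\end{proof}

\begin{theorem}\label{th:finite}
There is a thin set $\mathcal Z\subset\V$ such that the following holds for
$V\in\V\setminus\mathcal Z$.
\begin{enumerate}
\item[(i)] For every $M$, every subgroup of $\B\times\R$ with $M$ generators
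contains at most $2|\Gr|(d+1)M$ modes.
\item[(ii)] If $\Gr$ is trivial, the bound in {\rm(i)} holds with the modes counted
with multiplicity. If in addition $d\le2$, then $m(\si)=1$ for all $\si\in\G$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each integer matrix $(n_{ij})$ with $M$ columns, apply Proposition
\ref{prop:count} to
\[
\si_i(\theta)=\sum_{j=1}^Mn_{ij}\theta_j\bmod(\Gamma^*\times\{0\}),\qquad
\theta\in(\R^{d+1})^M .
\]
Remove the union of the countably many thin sets obtained in this way. Any finitely
many pairwise inequivalent modes in a subgroup with $M$ generators have this form,
so they satisfy $\sum\nu_V(\si_i)\le(d+1)M$. An equivalence class has at most
$2|\Gr|$ elements, and they have the same multiplicity. Moreover $\nu_V\ge1$ on
$\G$, and $\nu_V\ge m$ if $\Gr$ is trivial. This proves both bounds.

Let $\Gr$ be trivial. The case $M=1$ gives $m(\si)^2\le d+1$ when $2k\ne0$. For each
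of the $2^d$ points with $2k=0$, apply the proposition also to
$\si(\theta)=(k,\theta)$, $\theta\in\R$, and remove the resulting thin set. This
gives $m(m+1)/2\le1$ at these points. For $d\le2$ both inequalities force $m=1$.
\end{proof}

For $d=1$ the last assertion is Simon's theorem that generically all gaps are open
\cite{Si}. Crossings do occur in symmetric classes, for instance at the Dirac
points of honeycomb potentials. They are covered by our main result, which we can
now state.

\begin{theorem}\label{th:main}
Let $d\ge1$, $\kappa\in\R$, $s>d/2$ and $V\in\V\setminus\mathcal Z$. Let $\s$ be
\emph{any} set of $M$ modes, and let $A^0$ be carried by $\s$, with components of
class $H^{s+3}$ in $x$. Then \eqref{amp} reduces to a finite system on $\s_\infty$.
If $\Gr$ is trivial, this system has at most $2(d+1)M$ scalar equations.

For every $T<T^*$ and all small $\e$, the solution of \eqref{nls} with
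$u^\e(0,x)=A^0(x,x/\e)$ exists on $[0,T]$ and satisfies
\[
\sup_{t\le T}\Big\|u^\e(t)-\sum_{\si=(k,E)\in\s_\infty}
A_\si\Big(t,x,\frac x\e\Big)\E^{-\I Et/\e}\Big\|_{H^s_\e\cap L^\infty}\le C\e .
\]
If the components of $A^0$ are of class $H^{s+2N+1}$, then the conclusion of Theorem
\ref{th:rate} holds for that $N$, with $\s_\infty$ in place of $\s$.
\end{theorem}

\begin{proof}
The set $\s_\infty$ lies in the subgroup generated by $\s$, so it is finite by
Theorem \ref{th:finite}. It is closed of every order. Apply Lemma \ref{lem:exist},
Theorem \ref{th:rate} and \eqref{embed} to $\s_\infty$.
\end{proof}

\section{Arbitrarily slow convergence}\label{sec:slow}

Let $d\ge2$, $V=0$ and $\kappa\ne0$. We regard $\R^2\simeq\mathbb C$ as the plane of
the first two coordinates of $\R^d$. Write $A=\sum_pa_p(t,x)\E^{\I p\cdot y}$. Then
$\sum_p\|a_p\|_{H^s}\le C\|A\|_\PP$, and \eqref{amp} becomes
\begin{equation}\label{free}
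\I(\partial_t+p\cdot\nabla)a_p=\kappa
\sum_{\substack{p_1-p_2+p_3=p\\ |p_1|^2-|p_2|^2+|p_3|^2=|p|^2}}
a_{p_1}\ol{a_{p_2}}a_{p_3}.
\end{equation}
Fix a real function $0\ne\alpha\in C_c^\infty(\R^d)$ and a transcendental number
$r>0$. For $q$ on the circle $\mathcal C=\{q\in\R^2:|q|=r\}$ consider the six plane
waves
\[
A^{0,q}(x,y)=\alpha(x)\big(1+2\cos y_1+2\cos y_2+\E^{\I q\cdot y}\big).
\]
Let $A^q$ solve \eqref{amp} with this datum, and put $v^{\e,q}=J^\e A^q$. Let
$u^{\e,q}$ solve \eqref{nls} with datum $\TT A^{0,q}$. The profiles $A^{0,q}$ are
bounded in $\PP$. By the contraction principle, \eqref{alg} and Lemma
\ref{lem:transfer}, all these solutions exist on an interval $[0,T_0]$ which does
not depend on $q$ or $\e$. On this interval $A^q$ is uniformly bounded in $\PP$.
For fixed $\e$, the solution $u^{\e,q}$ depends continuously on $q$ in
$C([0,T_0];H^s)$.

\begin{theorem}\label{th:slow}
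Let $0<T\le T_0$, and let $\omega$ be a positive function with $\omega(\e)\to0$ as
$\e\to0$. For a residual set of $q\in\mathcal C$,
\[
\limsup_{\e\to0}\frac1{\omega(\e)}\sup_{t\le T}\|u^{\e,q}(t)-v^{\e,q}(t)\|_{L^2}=\infty .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the possible wave vectors.} Since $q\notin\mathbb Q^2$, a vector has
at most one representation $p=nq+l$ with $n\in\Z$ and $l\in\Z^2$. The condition
$|p|^2-nr^2\in\Z$ holds for the six initial vectors, and it is preserved by the
resonances in \eqref{free}. Hence $a_p=0$ unless $p=nq+l$ with
\begin{equation}\label{arith}
(n^2-n)r^2+2n\,q\cdot l\in\Z .
\end{equation}
For all but countably many $q\in\mathcal C$, this forces $n=0$ or $(n,l)=(1,0)$. We
call such $q$ \emph{regular}. For regular $q$, only wave vectors in
$\Z^2\cup\{q\}$ occur.

\emph{Step 2: a dense set of resonant parameters.} Let $j=(1+2\I)^\ell\in\Z^2$ with
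$\ell\ge1$, and let $q_0\in\mathcal C$ be orthogonal to $j$. These points $q_0$ are
dense in $\mathcal C$, because $(1+2\I)/(1-2\I)$ is not a root of unity. We show
that for $q=q_0$ the amplitude of $p_0=q_0+j$ does not vanish identically on
$[0,T]$.

Each $q_0\cdot l$ is an algebraic multiple of $r$. So \eqref{arith} forces $n=0$,
or else $n=1$ and $l\perp q_0$. Give such a vector $p=nq_0+l$ the weight
\[
w(p)=|l|^2+n=|p|^2+n(1-r^2).
\]
In every resonance we have $w(p)=w(p_1)-w(p_2)+w(p_3)$. Only $p=0$ has weight zero,
and the vectors of weight one are the other five initial vectors.

Let $Z_m(t)=\sum_{w(p)\ge m}\|a_p(t)\|_{H^s}$. For $m\ge2$ we have $Z_m(0)=0$. A
triple which produces a weight at least $m$ satisfies $w(p_1)+w(p_3)\ge m$. Hence
\[
Z_m(t)\le C\int_0^t\Big(Z_m+\sum_{m'=1}^{m-1}Z_{m'}Z_{m-m'}\Big)\D t' .
\]
By induction and Gronwall's lemma, $Z_m(t)=O(t^{m-1})$ for all $m\ge1$.

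Now let $w(p)=m\ge2$. The triples with $w(p_1)\ge m$ or $w(p_3)\ge m$ contribute
$O(t^{m-1})$ to the right-hand side of \eqref{free}. So do the other triples with
$p_2\ne0$, since for them $w(p_1)+w(p_3)\ge m+1$. The finitely many remaining
triples have $p_2=0$, and $p_1,p_3$ are nonzero and orthogonal. We have
$a_0(t)\to\alpha$ as $t\to0$. Duhamel's formula and induction on $m$ give, for
$p\ne0$,
\[
a_p(t)=b_p\,(-\I\kappa t)^{w(p)-1}\alpha^{2w(p)-1}+o(t^{w(p)-1})\quad\text{in }H^s,
\]
where $b_p=1$ if $w(p)=1$, and otherwise
\[
(w(p)-1)\,b_p=\sum_{\substack{p_1+p_3=p,\ p_1\perp p_3\\ p_1,p_3\ne0}}b_{p_1}b_{p_3}.
\]
In particular all $b_p$ are nonnegative.

The set of $l\in\Z^2\setminus\{0\}$ with $b_l>0$ contains $1$ and is invariant under
multiplication by $\I$. It also contains the sum of any two of its elements which
are orthogonal. Together with $z$ it therefore contains $z+\I z=(1+\I)z$, hence
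$(1+\I)^2z=2\I z$, and hence $z+2\I z$. Thus $b_j>0$. Since $q_0\perp j$ and
$b_{q_0}=1$, we get $b_{p_0}>0$. So there is $t_0\in(0,T]$ with
$c:=\|a_{p_0}(t_0)\|_{L^2}>0$.

\emph{Step 3: the category argument.} Put $\varphi=c^{-1}a_{p_0}(t_0)$ and
\[
I_\e(u)=\Big|\int u\,\ol\varphi\,\E^{-\I p_0\cdot x/\e}\D x\Big|\le\|u\|_{L^2}.
\]
Since $s>1$, an integration by parts gives
\[
I_\e\big(a\,\E^{\I p\cdot x/\e}\big)\le C\e\,|p-p_0|^{-1}\|a\|_{H^s}\qquad(p\ne p_0).
\]
The wave vectors of $A^{q_0}$ lie in the discrete set $\Z^2\cup(q_0+\Z^2)$. Hence
Theorem \ref{th:all} implies that $I_\e(u^{\e,q_0}(t_0))\to c$. On the other hand,
Step 1 gives $I_\e(v^{\e,q}(t_0))\le C'\e$, uniformly for regular $q$ with
$|q-q_0|<1$.

Given $n\in\N$, fix $\e<1/n$ so small that
\[
I_\e(u^{\e,q_0}(t_0))>\tfrac34c,\qquad C'\e<\tfrac14c,\qquad n\,\omega(\e)<\tfrac12c .
\]
By continuity in $q$, the first inequality persists on an open neighbourhood
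$O(q_0,n)\subset\{|q-q_0|<1\}$ of $q_0$ in $\mathcal C$. For regular $q$ in this
neighbourhood,
\[
\|u^{\e,q}(t_0)-v^{\e,q}(t_0)\|_{L^2}>\tfrac12c>n\,\omega(\e).
\]
The sets $O_n=\bigcup_{q_0}O(q_0,n)$ are open and dense in $\mathcal C$. The regular
points of $\bigcap_nO_n$ form the required residual set.
\end{proof}

Thus the error $o(1)$ in Theorem \ref{th:all} cannot be replaced by any rate, even
for finitely many initial modes with smooth, compactly supported amplitudes. For
$d\ge2$, the exceptional set in Theorem \ref{th:main} is not empty.

\end{document}
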